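\documentclass{amsart}
\usepackage{amssymb,amscd,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bN}{\overline{\mathsf{N}}}
\newcommand{\sT}{\mathsf{T}}
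\newcommand{\sG}{\mathsf{G}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\RG}{R\mathbf{\Gamma}}
\newcommand{\jc}{\hat{\jmath}_{!}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\mathbf{Hom}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dlog}{dlog}

\title[Arithmetic duality for complete local rings]
{Arithmetic duality for complete local rings with $F$-finite residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki's arithmetic duality for two-dimensional local rings is extended to complete local rings of any dimension and any characteristic whose residue field has a finite $p$-basis. The main step is a finiteness and duality theorem for the $p$-adic nearby cycles of arbitrary constructible sheaves.
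\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

Let $A$ be a complete noetherian local ring whose residue field $F$ has characteristic $p>0$. Suzuki \cite{Suz24} proves a duality for the $p$-power torsion cohomology of open subschemes of its punctured spectrum under four assumptions: $A$ is normal, it has dimension two, it has mixed characteristic, and $F$ is perfect. The cohomology groups become ind-pro-algebraic groups over $F$. This refines Saito's theorem for finite $F$ \cite{Sai86}, and its arithmetic consequences are drawn in \cite{SuzCFT}.

Here all four assumptions are removed. We ask only that $[F:F^{p}]$ be finite and that the open subscheme be regular. Regularity is not needed either if $p$ is invertible on the open subscheme. For imperfect $F$, algebraic groups are replaced by sheaves on Kato's relatively perfect site \cite{Kat86}.

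The proof rests on a theorem about nearby cycles. Kato and Suzuki \cite{KS19} prove a duality for the nearby cycles of Tate twists on a smooth scheme over a discrete valuation ring. For the valuation ring itself, the structure of these sheaves is studied by Bertapelle and Suzuki \cite{BS20}, and Galet \cite{Gal25} treats all finite Galois modules. At the end of \cite[Section 9]{Suz24}, Suzuki asks for a theory of this kind that needs no base and applies to resolutions of singularities. We give one, for all constructible sheaves. In characteristic $p$, the closest results are Kato's duality and its versions with boundary by Jannsen--Saito--Zhao \cite{JSZ18} and Krishna--Majumder \cite{KM26}.

Two limitations should be stated. As in \cite{Suz24}, we work in derived categories and do not describe the individual cohomology objects. Also, a pairing gives two duality morphisms. We prove that one of them is always invertible. For the other we need a condition that is automatic in the setting of \cite{Suz24}, and we show that it cannot be dropped in ZFC.

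\subsection{Notation}\label{s:not}

Write $[F:F^{p}]=p^{e}$ and $\Lambda=\Z/p^{n}\Z$. A scheme over an $\F_{p}$-scheme $Y$ is \emph{relatively perfect} if its relative Frobenius is invertible. Such schemes, with the \'etale topology, form the site $Y_{\RP}$. Suppose that $Y$ is regular and locally has a $p$-basis of $\rho$ elements. With $\nu_{n}(r)=W_{n}\Omega^{r}_{\log}$, put
\[
K_{Y}=\nu_{n}(\rho)[\rho],\qquad \DD_{Y}=R\sHom_{\Lambda}(\,\cdot\,,K_{Y})\quad\text{on } D(Y_{\RP},\Lambda).
\]
A pairing $G\otimes G'\to K_{Y}$ is \emph{perfect} if both $G\to\DD_{Y}G'$ and $G'\to\DD_{Y}G$ are invertible. Angle brackets denote the thick subcategory generated by some objects. An object is \emph{of finite type} if it lies in $\gen{\Ga}$ Zariski locally on $Y$.

For a relatively perfect $F$-algebra $R$, let $A_{R}$ be Kato's canonical lifting, that is, the $\mm$-adically complete flat $A$-algebra with $A_{R}/\mm A_{R}=R$. Let $X=\Spec A\setminus\{\mm\}$, let $U\subset X$ be open, and let $I\subset A$ define $\Spec A\setminus U$. A subscript $R$ denotes base change to $A_{R}$.

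Let $\Lambda(r)$, $r\in\Z$, be the syntomic complexes of Bhatt and Lurie \cite[Section 8]{BL22}. They equal $\mu_{p^{n}}^{\otimes r}$ where $p$ is invertible, and they agree with the $p$-adic \'etale Tate twists used in \cite{Suz24} by \cite[Theorem 1.8]{BM23}. For regular $U$ of characteristic $p$, we use their usual description $\nu_{n}(r)[-r]$.

Let $G$ be either $\Lambda(r)$ or a constructible complex on $U$. For an affine open $\Spec B\subset X_{R}$, put
\[
(\jc G)(B)=\fib\bigl(R\Gamma(U\times_{A}B,G)\to R\Gamma(U\times_{A}B^{\wedge}_{I},G)\bigr).
\]
Define functors of $R$ by
\[
\RG(U,G)(R)=R\Gamma(U_{R},G),\qquad \RG_{c}(U,G)(R)=R\Gamma(X_{R},\jc G).
\]
On coherent sheaves, this construction is Deligne's compact support \cite{Del66}. Consider the condition
\begin{equation}\tag{$*$}\label{star}
U\cap V(p)\text{ is closed in }X.
\end{equation}
It holds if $U=X$, if $U\subset\Spec A[1/p]$, and for every $U$ considered in \cite{Suz24}. Under \eqref{star}, $p$ is invertible on $U$ near the boundary, so $\jc$ is the ordinary extension by zero (see (FG) in Section \ref{s:psi}).

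\subsection{Main theorems}

Let $A$ be any complete noetherian local ring with residue field $F$.

\begin{Thm}\label{T1}
Let $U\subset X$ be non-empty, connected and regular. Put $d=e+\dim\overline{U}$, where the closure is taken in $\Spec A$. Let $r+r'=d$.
\begin{enumerate}
\item The functors $\RG(U,\Lambda(r))$ and $\RG_{c}(U,\Lambda(r'))$ are objects of $D(F_{\RP},\Lambda)$. There is a trace morphism $\RG_{c}(U,\Lambda(d))[2d-1]\to K_{F}$, independent of $r$, such that cup product induces an isomorphism
\[
\RG_{c}(U,\Lambda(r'))[2d-1]\overset{\sim}{\to}\DD_{F}\,\RG(U,\Lambda(r)).
\]
\item If \eqref{star} holds, then both objects lie in $\gen{\Ga^{\N},\Ga^{\oplus\N}}$ and the pairing is perfect.
\end{enumerate}
\end{Thm}

For $e=0$ and $d=2$ the trace has target $\Lambda[-3]$, and we recover \cite[Theorems 1.3.1 and 1.3.2]{Suz24}; see Section \ref{s:comp}.

\begin{Thm}\label{T2}
Let $U\subset\Spec A[1/p]$ be any open subscheme. There are a dualizing complex $K_{U}$, equal to $\Lambda(d)[2d-1]$ if $U$ is connected and regular, and a trace $\RG_{c}(U,K_{U})\to K_{F}$ with the following property. For $\cF\in D^{b}_{c}(U,\Lambda)$ and $\cF'=R\sHom(\cF,K_{U})$, we have
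\[
\RG(U,\cF)\in\gen{\Ga^{\N}},\qquad \RG_{c}(U,\cF')\in\gen{\Ga^{\oplus\N}},
\]
and the pairing between these two objects is perfect.
\end{Thm}

An \emph{ambient scheme of rank $\rho$} is a separated, regular, excellent noetherian scheme $P$ of finite dimension, flat over $\Z_{(p)}$, such that $Y=P\otimes\F_{p}$ is regular and locally has a $p$-basis of $\rho$ elements. An affine relatively perfect $Y$-scheme $Y'$ has a unique affine $p$-complete flat lift $P'$ over $P$. For a complex $\cF$ on $P[1/p]$, put
\[
(\Psi\cF)(Y')=R\Gamma(P'[1/p],\cF).
\]
On $P[1/p]$, put $K_{P}=\Lambda(\rho+1)[2\rho+1]$ and $\DD_{P}=R\sHom(\,\cdot\,,K_{P})$.

\begin{Thm}\label{T3}
There is a canonical morphism $\tau\colon\Psi K_{P}\to K_{Y}$ with the following property. For every $\cF\in D^{b}_{c}(P[1/p],\Lambda)$, the object $\Psi\cF$ is of finite type and the pairing
\[
\Psi\cF\otimes\Psi\DD_{P}\cF\to\Psi K_{P}\overset{\tau}{\to}K_{Y}
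\]
is perfect.
\end{Thm}

Every quasi-projective $A$-scheme is a closed subscheme of an ambient scheme. So Theorem \ref{T3} covers such schemes, whatever their singularities.

\subsection{Ideas of proof}

Syntomic cohomology replaces the symbol calculations of \cite{Sai86,Suz24}. On a regular scheme, its reduction modulo $p$ and the class $v_{1}$ is glued from two filtered rings that have the same graded ring. That graded ring satisfies Poincar\'e duality (Section \ref{s:prelim}). Reduction modulo $v_{1}$ is the method of Bhatt and Lurie for Tate duality over $\Z_{p}$ \cite{Bha22}. We use the filtrations of Bhatt and Mathew \cite{BM23}, and a cobar computation of the kind made by Liu and Wang \cite{LW22}. We never compute the trace in these terms. Frobenius invariance forces it to be zero or a generator, and this can be decided at generic points (Section \ref{s:reg}).

Gabber's local uniformization then reduces duality for constructible sheaves to the regular case (Section \ref{s:constr}), as in his proof of the finiteness theorem \cite{ILO14}. Finiteness is deduced from duality: nearby cycles are colimits of objects of finite type, and a perfect pairing between two such colimits forces both to be of finite type (Section \ref{s:unip}). Theorems \ref{T1} and \ref{T2} follow by Grothendieck's local duality on the special fiber (Section \ref{s:local}).

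\section{Notation and general constructions}

\subsection{Categories}

Derived categories are unbounded $\Lambda$-linear $\infty$-categories, formed in a fixed universe. Tensor products, pushforwards and sections $G(T)$ are derived. Universal signs in the normalization of traces play no role and are suppressed.

\begin{Prop}\label{supp}
Let $u$ be the inclusion of an open subtopos. Put $\cG_{s}=\fib(\cG\to u_{*}u^{*}\cG)$ and $\cG^{s}=\cone(u_{!}u^{*}\cG\to\cG)$. A pairing $\cG\otimes\cG'\to\cK$ induces a morphism from the triangle $\cG_{s}\to\cG\to u_{*}u^{*}\cG$ to the $\cK$-dual of the triangle $u_{!}u^{*}\cG'\to\cG'\to\cG'^{s}$. Its outer components come from the induced pairings
\[
\cG_{s}\otimes\cG'^{s}\to\cK_{s},\qquad u_{*}u^{*}\cG\otimes u_{!}u^{*}\cG'\to u_{!}u^{*}\cK.
\]
\end{Prop}

\begin{proof}
Apply the first triangle to the morphism $\cG\to R\sHom(\cG',\cK)$, and use $u_{*}u^{*}R\sHom(\cG',\cK)=R\sHom(u_{!}u^{*}\cG',\cK)$.
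\end{proof}

\subsection{Relatively perfect sites}

Let $Y$ be as in Section \ref{s:not}, noetherian and separated. Relatively perfect $Y$-schemes are flat \cite[Proposition 5.2]{Kat86}. They are reduced and inherit the $p$-bases of $Y$. An \emph{affine object} of a site will mean an affine scheme that maps into an affine open of the base. Affine $\F_{p}$-schemes have $p$-cohomological dimension at most $1$. Hence colimits in $D(Y_{\RP},\Lambda)$ are computed sectionwise on affine objects.

A quasi-coherent complex on $Y$ defines an object of $D(Y_{\RP},\Lambda)$ by pullback. Let $\cD(Y)$ be the closure of the perfect complexes under colimits and shifts. It contains all quasi-coherent complexes, and its objects commute with filtered colimits of algebras.

We use the following results of Kato \cite[Sections 3 and 4]{Kat86}; see also \cite[Section 2]{KS19}.
\begin{enumerate}
\item[(K1)] The sheaf $\nu_{n}(r)$ is flat over $\Lambda$, has reduction $\nu_{1}(r)$, and is generated by logarithmic forms. The sheaf $\nu_{1}(r)$ is the kernel of the surjection $C-1\colon Z\Omega^{r}\to\Omega^{r}$, where $C$ is the Cartier operator.
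\item[(K2)] For a perfect complex $M$, the connecting morphism $\Omega^{\rho}[\rho-1]\to K_{Y}$ induces $R\sHom_{\cO}(M,\Omega^{\rho})[\rho-1]\cong\DD_{Y}M$.
\item[(K3)] The pairing $\nu_{n}(r)\otimes\nu_{n}(\rho-r)[\rho]\to K_{Y}$ is perfect.
\end{enumerate}
By (K2), objects of finite type are reflexive. By (K1), the dual of an $\F_{p}$-linear complex does not depend on $n$. Perfectness statements therefore reduce to $n=1$ by the usual induction on $n$.

\subsection{Nearby cycles}\label{s:psi}

We use the following theorems of Fujiwara and Gabber (\cite[Section 6]{BM21}, \cite{Gab94}).
\begin{enumerate}
\item[(FG)] Let $J\subset B$ be a finitely generated ideal and $\cF$ a bounded below torsion complex on $\Spec B$. Then $R\Gamma_{J}(B,\cF)\cong R\Gamma_{J}(B^{\wedge}_{J},\cF)$. If $(B,J)$ is henselian, then $R\Gamma(B,\cF)\cong R\Gamma(B/J,\cF)$.
\end{enumerate}

Let $P$ be an ambient scheme. Let $P_{\RP}$ be the category of flat $P$-schemes $T$ with $T\otimes\F_{p}\in Y_{\RP}$, with the \'etale topology. Let $u$ be the inclusion of the open subtopos where $p$ is invertible. For $G$ on $Y_{\RP}$, put $(i_{*}G)(T)=G(T\otimes\F_{p})$. Complexes on $P[1/p]$ are extended to this open subtopos by pullback.

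Let $g\colon P_{1}\to P$ be a product of projective spaces over $P$. Then $P_{1}$ is ambient. For $G$ on $Y_{1,\RP}$, put $(g_{*}G)(Y')=G(Y_{1}\times_{Y}Y')$.

\begin{Prop}\label{psi}
Let $\cF\in D^{b}_{c}(P[1/p],\Lambda)$.
\begin{enumerate}
\item The functor $\Psi\cF$ is a sheaf, and there is a triangle $u_{!}\cF\to u_{*}\cF\to i_{*}\Psi\cF$.
\item If $\cF$ is in degree $0$, then $\Psi\cF$ is in degrees $[0,\rho+3]$.
\item We have $g_{*}\Psi\cong\Psi g_{*}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Apply (FG) to $u_{!}\cF$. It shows that, on the small \'etale site of $T\otimes\F_{p}$, the functor $\Psi\cF$ is the restriction of $u_{*}\cF$ from $T$. This gives (1), and (3) follows by proper base change.

For (2), choose units $x_{1},\dots,x_{\rho}$ lifting a $p$-basis. Tensor $\cO(P')$ with $\overline{\Z}_{p}$ and adjoin all $p$-power roots of the $x_{j}$. The result is henselian along $p$, and its completion is perfectoid. So its generic fiber has $p$-cohomological dimension at most $1$ by (FG) and \cite[Theorem 11.1]{BS22}. The two covers have Galois groups of $p$-cohomological dimensions $2$ and $\rho$.
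\end{proof}

\subsection{Syntomic complexes}

We use the following facts. Here $\Delta_{B}\{r\}$ is twisted absolute prismatic cohomology and $\cN^{\ge a}$ is its Nygaard filtration.
\begin{enumerate}
\item[(S1)] For any ring $B$, the complex $\Lambda(r)(B)$ is the fiber product of $\Lambda(r)(B[1/p])$ and $\Lambda(r)(B^{\wedge}_{p})$ over $\Lambda(r)(B^{\wedge}_{p}[1/p])$. For $p$-complete $B$, it is the fiber of $\varphi-\can\colon\cN^{\ge r}\Delta_{B}\{r\}\to\Delta_{B}\{r\}$ modulo $p^{n}$. It then vanishes for $r<0$, and it is \'etale locally in degrees $\le r$ (\cite[Sections 7.4 and 8.4]{BL22}, \cite[Section 5]{AMMN22}).
\item[(S2)] For $n=1$, that fiber is unchanged on dividing both terms by $\cN^{\ge a}$, where $a$ is large depending only on $r$. Each Nygaard graded piece modulo $p$ has a natural finite filtration by $B$-modules whose graded pieces are shifts of $\bigwedge^{j}L_{B/\Z}\otimes\F_{p}$ (\cite[Sections 5.5 and 7.4]{BL22}).
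\item[(S3)] There is a class $v_{1}\in H^{0}(\F_{p}(p-1)(\Z))$ such that inverting it in $\bigoplus_{r}\F_{p}(r)(B)$ gives $\bigoplus_{r}R\Gamma(B[1/p],\mu_{p}^{\otimes r})$, for every $B$ (\cite[Sections 2 and 5]{BM23}).
\item[(S4)] Regular rings are $F$-smooth, and so are $p$-torsion-free rings with Cartier smooth reduction, such as $\cO(P')$ (\cite[Section 4]{BM23}). For a $p$-torsion-free $F$-smooth ring, the Nygaard filtration is complete, and the image of $H^{r}(\Lambda(r))$ in the cohomology of the generic fiber is locally generated by symbols of units (\cite[Theorem 1.8]{BM23}).
\end{enumerate}

\begin{Prop}\label{ind}
The thick category $D^{b}_{c}(P[1/p],\Lambda)$ is generated by the sheaves $h_{*}\F_{p}$, where $h\colon Z\to P$ is finite and $Z$ is integral. The functor $\Psi$ maps it into $\cD(Y)$.
\end{Prop}

\begin{proof}
By Sylow's theorem, a local system of $\F_{p}$-vector spaces becomes an iterated extension of copies of $\F_{p}$ on a finite \'etale cover of degree prime to $p$. It is a direct summand of the pushforward from that cover. The first claim follows by normalization and noetherian induction.

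By (S3), $\Psi h_{*}\F_{p}$ is the colimit over $k$ of the functors $Y'\mapsto\F_{p}(k(p-1))(Z\times_{P}P')$. The map $Z\times_{P}P'\to Z$ is flat, and its cotangent complex vanishes modulo $p$. So by (S2), each of these functors is a finite extension of quasi-coherent complexes on $Y$.
\end{proof}

\section{Unipotent sheaves in characteristic $p$}\label{s:unip}

\subsection{A criterion for finite type}

\begin{Prop}\label{BD}
Let $Y$ be affine, and let $V$ be an affine $\F_{p}$-vector space scheme in $Y_{\RP}$. Then $R\Hom(V,\,\cdot\,)$ commutes with uniformly bounded below filtered colimits. If $V$ is a cofiltered limit of such schemes $V_{\alpha}$ and $H\in\cD(Y)$ is bounded below, then $R\Hom(V,H)=\varinjlim R\Hom(V_{\alpha},H)$. In particular, $\DD_{Y}(\Ga^{S})=(\DD_{Y}\Ga)^{\oplus S}$ for every set $S$.
\end{Prop}

\begin{proof}
The Breen--Deligne resolution \cite[Lecture IV]{Sch19} resolves $V$ functorially by finite sums of sheaves $\Z[V^{k}]$. It computes $R\Hom_{\Z}(V,H)$ from the complexes $H(V^{k})$. This proves the claims for $R\Hom_{\Z}$, which contains the $\F_{p}$-linear $R\Hom$ as a functorial direct summand when $n=1$. The case of general $n$ follows by filtering $H$ by powers of $p$, sheaf by sheaf. The same argument applies over any affine object of $Y_{\RP}$.
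\end{proof}

For the rest of this subsection, let $n=1$ and let $Y=\Spec\cO$ have a $p$-basis $x_{1},\dots,x_{\rho}$. The next statement is related to Ma's bound for the global dimension of $F$-modules \cite{Ma14}.

\begin{Prop}\label{E}
The complex $R\Hom(\Ga,\Ga)$ is a ring $E$ in degree $0$, and $E$ has finite left and right global dimension.
\end{Prop}

\begin{proof}
On $Y_{\RP}$, the sheaf $\Ga$ is represented by $\varprojlim_{k}V_{k}$. Here $V_{k}$ is a vector group of dimension $p^{k\rho}$, and the transition maps are powers of the map $(T_{\alpha})\mapsto\sum_{\alpha}x^{\alpha}T_{\alpha}^{p}$, with $0\le\alpha_{j}<p$. By the resolution above, $R\Hom(\Ga,\Ga)$ is the colimit of the complexes $R\Hom(V_{k},\Ga)$ formed in the big \'etale site. These are finite sums of base changes of the corresponding complex for $\Ga$ over $\F_{p}$, which is graded by polynomial degree.

By Breen's theorem \cite{Bre81}, every class $\xi$ of positive cohomological degree over $\F_{p}$ is killed by pullback along some $\Fr^{l}$. If $\xi$ has polynomial degree $m$, its pullback along $T\mapsto aT^{p^{l}}$ is $a^{m}(\Fr^{l})^{*}\xi$. So $\xi$ dies in the colimit. Thus $E=\varinjlim_{k}\cO[\Fr]^{p^{k\rho}}$, in degree $0$.

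Let $M'$ be a left $E$-module. Then $R\Hom_{\cO[\Fr]}(E,M')=R\varprojlim_{k}(M')^{p^{k\rho}}=M'$, because the transition matrices are invertible over $E$. Resolving by free $E$-modules gives $R\Hom_{E}(M,M')=R\Hom_{\cO[\Fr]}(M,M')$ for all left $E$-modules $M$. As Frobenius is flat, the latter is the fiber of a map $R\Hom_{\cO}(M,M')\to R\Hom_{\cO}(\Fr^{*}M,M')$. Hence the left global dimension is at most $\dim\cO+1$. Finally, $E\cong E^{\mathrm{op}}$ by (K2).
\end{proof}

\begin{Prop}\label{crit}
Let $G,G'\in\cD(Y)$ be bounded below, with a perfect pairing $G\otimes G'\to K_{Y}$. Then $G,G'\in\gen{\Ga}$.
\end{Prop}

\begin{proof}
For a complex $M$ of right $E$-modules, put $\Phi(M)=M\otimes_{E}\Ga$. The map $M\to R\Hom(\Ga,\Phi(M))$ is invertible for free $M$ by Proposition \ref{BD}. It is then invertible for bounded $M$ by Proposition \ref{E}. Since $\Phi$ has finite amplitude, we obtain all $M$ by passing to the colimit of the $\tau_{\le k}M$ and the limit of the $\tau_{\ge -k}M$. So $\Phi$ is fully faithful, and its image is $\cD(Y)$.

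Write $G=\Phi(M)$ and $G'=\Phi(M')$. Both $M$ and $M'$ are bounded below. We have
\[
M'=R\Hom(\Ga,\DD_{Y}G)=R\Hom(G,\DD_{Y}\Ga)\cong R\Hom_{E}(M,E)[\rho-1],
\]
so $M'$ is also bounded above. For any set $S$, Proposition \ref{BD} gives
\[
R\Hom\bigl(G',(\DD_{Y}\Ga)^{\oplus S}\bigr)=R\Hom(\Ga^{S},G)=R\Hom(\Ga,G)^{\oplus S}=R\Hom(G',\DD_{Y}\Ga)^{\oplus S}.
\]
Therefore $M''\otimes_{E}R\Hom_{E}(M',E)\to R\Hom_{E}(M',M'')$ is invertible for free $M''$. The bounded complex $M'$ lies in the thick subcategory generated by free modules, so we may take $M''=M'$. Thus $M'$ is a perfect complex, and by symmetry so is $M$.
\end{proof}

\subsection{Functoriality of duality}

First let $g\colon Y_{1}=\PP^{m}_{Y}\to Y$. Cup product with the $m$-th power of the hyperplane class gives an isomorphism $K_{Y}\cong g_{*}K_{Y_{1}}$. This is checked for $n=1$ by (K1) and $g_{*}\Omega^{\rho+m}=\Omega^{\rho}[-m]$. Traces for products of projective spaces are defined by composition.

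\begin{Prop}\label{proj}
For $G\in\cD(Y_{1})$, we have $g_{*}\DD_{Y_{1}}G\cong\DD_{Y}g_{*}G$.
\end{Prop}

\begin{proof}
For perfect complexes, this is (K2) and Serre duality. Both sides turn colimits into limits.
\end{proof}

Next let $Y=\Spec F[[z_{1},\dots,z_{m}]]$, so that $\rho=e+m$. For $R$ relatively perfect over $F$, the ring $R[[z]]$ is relatively perfect over $Y$. Put
\[
(\pi_{*}G)(R)=G(R[[z]]),\qquad (\pi_{!}G)(R)=R\Gamma_{(z)}(R[[z]],G).
\]
Multiplication by $\dlog z_{1}\cdots\dlog z_{m}$ gives an isomorphism $K_{F}\cong\pi_{!}K_{Y}$. Indeed, for $n=1$ we have
\[
H^{m}_{(z)}(\Omega^{\rho})=\bigoplus_{a\in\N^{m}}\Omega^{e}_{R}\,z^{-a}\dlog z_{1}\cdots\dlog z_{m},
\]
and $C$ is locally nilpotent on the part where $a\neq0$.

\begin{Prop}\label{loc}
For $G\in\cD(Y)$, the functors $\pi_{*}G$ and $\pi_{!}\DD_{Y}G$ are sheaves on $F_{\RP}$, and $\pi_{!}\DD_{Y}G\cong\DD_{F}\pi_{*}G$. If $G$ is of finite type, then $\pi_{*}G\in\gen{\Ga^{\N}}$, $\pi_{!}G\in\gen{\Ga^{\oplus\N}}$, and the pairing is perfect.
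\end{Prop}

\begin{proof}
For $G=\Ga$, the pairing is the residue pairing between $\prod_{a}\Ga z^{a}$ and $\bigoplus_{a}\Omega^{e}z^{-a}[e-1]$, followed by $\Omega^{e}[e-1]\to K_{F}$. It is perfect by (K2) and Proposition \ref{BD}. For the rest, note that $\pi_{*}$ commutes with colimits and $\pi_{!}$ with limits.
\end{proof}

Finally, let $Y$ be general and let $Z_{0}\subset Y$ be a local complete intersection of codimension $c$. Let $y$ be a generic point of $Z_{0}$, and let $k$ be a separably closed relatively perfect extension field of $\kappa(y)$. Its canonical lifting over $\hat{\cO}_{Y,y}$ has the form $k[[z_{1},\dots,z_{c}]]$. We call such rings \emph{generic test rings}.

\begin{Prop}\label{inj}
The local cohomology $R\Gamma_{Z_{0}}K_{Y}$ is in degrees $\ge c-\rho$. A section of its lowest sheaf $H^{c}_{Z_{0}}(\nu_{n}(\rho))$ over an algebra $R$ is zero if it becomes zero under all maps from $R$ to generic test rings.
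\end{Prop}

\begin{proof}
By (K1), we may replace $\nu_{n}(\rho)$ by $\Omega^{\rho}$. Its local cohomology is $H^{c}_{Z_{0}}(Y,\Omega^{\rho})\otimes R$, in degree $c$. The module $H^{c}_{Z_{0}}(Y,\Omega^{\rho})$ embeds in the sum of its stalks at the points $y$, and these stalks are unions of modules of finite length. As $R$ is flat, it remains to note that the reduced ring $R\otimes\kappa(y)$ embeds in the product of the separable closures of its residue fields at minimal primes.
\end{proof}

\begin{Prop}\label{charp}
Suppose that $Z_{0}$ is regular, and put $d=\rho-c$. Regard $\nu_{n}(r)_{Z_{0}}$ as a sheaf on $Y_{\RP}$ by pushforward. There is a Gysin morphism $\nu_{n}(d)_{Z_{0}}[d]\to K_{Y}$, and the resulting pairing of $\nu_{n}(r)_{Z_{0}}$ with $\nu_{n}(d-r)_{Z_{0}}[d]$ is perfect.
\end{Prop}

\begin{proof}
Locally let $Z_{0}=V(f_{1},\dots,f_{c})$. Send a logarithmic form to the class in $H^{c}_{Z_{0}}(\nu_{n}(\rho))$ of a logarithmic lift multiplied by $\dlog f_{1}\cdots\dlog f_{c}$. On generic test rings this is the Gysin map of a regular local ring, which is independent of the choices (\cite[Chapter II]{Gro85}, \cite[Section 3]{Shi07}). By Proposition \ref{inj}, it is well defined in general.

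For $n=1$, it is the restriction of the map $\Omega^{d}_{Z_{0}}\cong\mathcal{E}xt^{c}(\cO_{Z_{0}},\Omega^{\rho})\to H^{c}_{Z_{0}}(\Omega^{\rho})$, which commutes with $C$. So pushforward from $Z_{0}$ commutes with duality on perfect complexes, by (K2) and coherent duality. Now use (K1) and (K3) on $Z_{0}$.
\end{proof}

\section{Preliminary calculations on regular schemes}\label{s:prelim}

Let $P$ be ambient of rank $\rho$. Let $Z\subset P$ be a regular closed subscheme of codimension $c$, flat over $\Z_{(p)}$. Put
\[
Z_{0}=Z\otimes\F_{p},\qquad d=\rho+1-c,\qquad w=d+p-1.
\]
Define sheaves on $Y_{\RP}$ by
\[
\sS(r)(Y')=R\Gamma(Z\times_{P}P',\Lambda(r)),\qquad \sM(r)=\cone\bigl(\sS(r)\to\Psi\Lambda(r)_{Z}\bigr),
\]
where $\Lambda(r)_{Z}$ is the Tate twist on $Z[1/p]$, extended by zero. In this section $n=1$.

\subsection{Reduction modulo $v_{1}$}

Let $B$ be a $p$-torsion-free quasiregular semiperfectoid ring. We recall some constructions from \cite[Sections 2 and 3]{BM23}. The bigraded ring $\cN^{a}(i)=\cN^{\ge a}\Delta_{B}\{i\}/p$ contains the element $t\in\cN^{-1}(0)$ that gives the inclusions. It also contains an element $\tilde\theta\in\cN^{p}(p-1)$ with $v_{1}=t\tilde\theta$. The sequence $t,\tilde\theta$ is regular.

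The quotient $\sN(a)=\cN^{a}(i)/t$ is independent of $i$. Let $\theta\in\sN(p)$ be the image of $\tilde\theta$, and put $\bN=\sN/\theta$. Let $\sT(i)=\Delta_{B}\{i\}/(p,v_{1})$ be Hodge--Tate cohomology modulo $p$. The quotients $\Fil^{a}\sT(i)=\cN^{a}(i)/\tilde\theta$ form a multiplicative filtration with $\Fil^{0}\sT(i)=\sT(i)$ and graded pieces $\bN(a)$. Put $\sG(i)=\Fil^{i}\sT(i)$. Frobenius induces a $B/p$-linear isomorphism
\[
\varphi\colon\sN[1/\theta]\overset{\sim}{\to}\sT.
\]
On the other hand, the composite $B/p\to\sT(0)\to\bN(0)=B/p$ is the Frobenius map.

We have $\cN/t\tilde\theta=\cN/t\times_{\cN/(t,\tilde\theta)}\cN/\tilde\theta$. Modulo $v_{1}$, the map $\varphi$ factors through the first factor and the map $\can$ through the second. So the cone $\sQ(i)$ of $v_{1}\colon\F_{p}(i-p+1)\to\F_{p}(i)$ is the weight $i$ part of a fiber product of graded rings
\begin{equation}\label{glue}
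\sQ=\sN\times_{\bN\times\sT}\sG,
\end{equation}
formed with the maps $(\pr,\varphi)$ and $(\pr,\can)$, where $\pr$ denotes projection to $\bN$.

By quasisyntomic descent, all of this extends to the rings $\cO(Z\times_{P}P')$ and defines sheaves on $Y_{\RP}$. By (S2), the sheaves $\sN(a)$ and $\bN(a)$ come from perfect complexes on $Z_{0}$. Hence $\sT(i)$ comes from a quasi-coherent complex. So does $\Fil^{a}\sT(i)$, since Frobenius pushforward commutes with relatively perfect base change.

\subsection{Poincar\'e duality for the graded ring}

\begin{Prop}\label{PD}
We have $\bN(a)=0$ unless $0\le a\le w$, and $\bN(w)=L[-d]$ for an invertible $\cO_{Z_{0}}$-module $L$. The product $\bN(a)\otimes\bN(w-a)\to\bN(w)$ is a perfect pairing of perfect complexes over $\cO_{Z_{0}}$.
\end{Prop}

\begin{proof}
By base change, we may work with the completed local ring $B$ of $Z$ at a point of $Z_{0}$. Let $k$ be its residue field and $C_{k}$ a Cohen ring. Choose regular parameters $z_{j}$ and write $B=C_{k}[[z]]/(f)$ with $f\equiv p$ modulo $(z)$. Let $x_{1},\dots,x_{d}$ consist of lifts to $C_{k}$ of a $p$-basis of $k$, together with the elements $1+z_{j}$.

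Adjoining all $p$-power roots of the $x_{j}$ to $C_{k}[[z]]$ and completing gives $W(k[[z]]_{\mathrm{perf}})$. In this ring $f$ is distinguished, because it maps to $p$ in $W(k_{\mathrm{perf}})$. Hence $B^{0}=B[x^{1/p^{\infty}}]^{\wedge}_{p}$ is a perfectoid cover of $B$.

Let $B^{\bullet}$ be its completed \v{C}ech nerve. The ratios of the roots of the $x_{j}$ form a cosimplicial group $G^{m}\cong(\Q_{p}/\Z_{p})^{dm}$ of units of $B^{m}$. Through each of the $m+1$ vertex maps, $B^{m}$ is the completed group ring $B^{0}[G^{m}]$. Put $V^{m}=T_{p}G^{m}/p$. The cohomology of $V^{\bullet}$ is $V=\F_{p}^{d}$ in degree $1$, with basis $\varepsilon_{1},\dots,\varepsilon_{d}$ corresponding to the $x_{j}$.

We have $\sN(a)(B^{m})=\pi_{2a}\THH(B^{m};\Z_{p})/p$ and $\sN(B^{0})=(B^{0}/p)[\sigma]$, where $\sigma$ has weight $1$ and $\theta$ is a unit multiple of $\sigma^{p}$ (\cite[Sections 6 and 7]{BMS19}, \cite[Section 2]{BM23}). For an abelian group $G$, we have $\THH(B^{0}[G])=\THH(B^{0})\otimes\Sigma^{\infty}_{+}(G\times BG)$. Also $H_{*}(BG^{m};\F_{p})$ is the divided power algebra $\Gamma(V^{m})$. We get a cosimplicial map $\Gamma(V^{\bullet})\to\bN(B^{\bullet})$, and through each vertex an isomorphism
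\[
\bN(B^{m})\cong(B^{m}/p)[\sigma]/(\sigma^{p})\otimes_{\F_{p}}\Gamma(V^{m}).
\]

Filter $\bN(B^{\bullet})$ by the ideals generated by $\Gamma^{\ge j}(V^{\bullet})$. The quotient for $j=1$ is a descent datum for $B/p\to B^{0}/p$. It descends to $(B/p)[\sigma]/(\sigma^{p})$, after rescaling $\sigma$. The complex $\Gamma(V^{\bullet})$ is the cobar complex of $\Gamma(V)$. Its cohomology ring is the Ext algebra of a polynomial ring, namely $\bigwedge V$. So $\bN(B)$ has a finite multiplicative $B/p$-linear filtration whose graded ring has cohomology
\begin{equation}\label{gr}
(B/p)[\sigma]/(\sigma^{p})\otimes\textstyle\bigwedge(\varepsilon_{1},\dots,\varepsilon_{d}).
\end{equation}
Here $\sigma$ has weight $1$, degree $0$ and filtration $0$, while each $\varepsilon_{j}$ has weight, degree and filtration $1$. The part of weight $w$ is free on $\sigma^{p-1}\varepsilon_{1}\cdots\varepsilon_{d}$, and higher weights vanish. The product into weight $w$ is perfect on graded pieces, hence perfect.
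\end{proof}

\subsection{The top weight}

\begin{Prop}\label{top}
\mbox{}
\begin{enumerate}
\item The objects $\sQ(r)$, $\sS(r)$ and $\sM(r)$ are finite extensions of shifts of the $\bN(a)$.
\item We have $\sM(r)=0$ for $r>d$, and $\sM(d)=\sQ(w)$.
\item The map $C'=\pr\circ\varphi^{-1}\circ\can\colon L\to L$ is defined and satisfies $C'(a^{p}x)=aC'(x)$. There is a triangle
\[
L[-d-1]\overset{\beta}{\to}\sQ(w)\to L[-d]\xrightarrow{C'-1}L[-d].
\]
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition \ref{PD} and Nygaard completeness (S4), we have $\Fil^{a}\sT(i)=0$ for $a>w$ on affine opens of $Z$. The same then holds on $Y_{\RP}$ by base change. Also $\varphi\colon\sN(i)\to\sT(i)$ is invertible for $i>w-p$, since its cone is built from the $\bN(i+kp)$ with $k\ge1$. So \eqref{glue} shows that $\sQ(i)=0$ for $i>w$, and that every $\sQ(i)$ is as in (1).

By (S1) and (S3), $\sS(r)$ is built from the $\sQ(r-k(p-1))$ with $k\ge0$, and $\sM(r)$ from the $\sQ(r+k(p-1))$ with $k\ge1$. This proves (1) and (2).

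In weight $w$ we have $\sG(w)=\bN(w)$ and $\sN(w)\cong\sT(w)$. Eliminating these in \eqref{glue} gives the triangle. The maps $\pr$ and $\varphi$ are linear, while $\can$ is linear for the action of $\cO_{Z_{0}}$ on $\bN(w)$ through Frobenius. This gives the formula for $C'$.
\end{proof}

The same elimination identifies the connecting morphism of \eqref{glue} in weight $w$:
\begin{equation}\label{bdry}
(\bN(w)\oplus\sT(w))[-1]\to\sQ(w),\qquad(x,y)\mapsto\beta(x-\pr\,\varphi^{-1}y).
\end{equation}

\section{Duality for regular schemes}\label{s:reg}

\subsection{The trace of an ambient scheme}

Let $n$ be arbitrary.

\begin{Prop}\label{tau}
The complex $\Psi\Lambda(\rho+1)$ is in degrees $\le\rho+1$. There is a unique morphism $\tau\colon\Psi K_{P}\to K_{Y}$ such that, for units $a_{j}$ on $P'$,
\[
\{a_{1},\dots,a_{\rho+1}\}\mapsto0,\qquad\{a_{1},\dots,a_{\rho},p\}\mapsto\dlog a_{1}\cdots\dlog a_{\rho}.
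\]
\end{Prop}

\begin{proof}
First let $n=1$ and apply Section \ref{s:prelim} to $Z=P$, so that $d=\rho+1$.

For $\Z_{p}$ we have $w=p$. The class $\{p\}\in H^{1}(\Q_{p},\mu_{p})=H^{1}(\F_{p}(p)(\Z_{p}))$ does not come from $H^{1}(\F_{p}(1)(\Z_{p}))=\Z_{p}^{\times}/p$. So its image $\lambda$ generates $H^{1}(\bN(p)(\Z_{p}))$.

For general $P$, we have $\bN(1)=\Omega^{1}_{Y}[-1]$, and the Kummer class of a unit $a$ maps to $\dlog a$ (\cite[Section 7]{BL22}). In the proof of Proposition \ref{PD}, take $p$ as the last regular parameter, so that $x_{d}=1+p$. The construction for $\Z_{p}$ then maps to the one for $B$. In \eqref{gr}, the class $\lambda$ has leading term a unit times $\sigma^{p-1}\varepsilon_{d}$, and $\dlog x_{j}$ has leading term $\pm\varepsilon_{j}$ for $j\le\rho$. Therefore $\alpha_{1}\wedge\dots\wedge\alpha_{\rho}\mapsto\alpha_{1}\cdots\alpha_{\rho}\lambda$ is a well-defined isomorphism $\Omega^{\rho}\cong L$.

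Under it, $\dlog a_{1}\cdots\dlog a_{\rho}$ is the image of the class $\{a_{1},\dots,a_{\rho},p\}$ in $H^{d}\sQ(w)$. So $C'$ fixes logarithmic forms. At a generic point of $Y$, these forms span $\Omega^{\rho}$ over the $p$-th powers, because
\[
\sum_{b\in\F_{p}}(a+b)^{p}\dlog(a+b)=-da.
\]
Both $C'$ and $C$ are $p^{-1}$-linear, so they agree at generic points, then on $Y$, and then on $Y_{\RP}$. Hence $\sM(d)\cong\nu_{1}(\rho)[-d]$. By (S1), (S4) and (K1), the complex $\Psi\Lambda(d)$ is in degrees $\le d$, and its top cohomology sheaf is generated by the two kinds of symbols in the statement. Both conclusions extend to all $n$ by Nakayama's lemma.

So $\tau$ amounts to a map of sheaves on top cohomology, and it is unique. To see that the formulas respect relations, it suffices by Proposition \ref{inj} with $c=0$ to consider fields. There $P'$ is the spectrum of a Cohen ring, and the formulas describe the tame symbol on $K^{M}_{d}/p^{n}\cong H^{d}(\,\cdot\,,\Lambda(d))$ \cite[Theorem 5.12]{BK86}.
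\end{proof}

\begin{Prop}\label{tauproj}
Let $g\colon P_{1}\to P$ be a product of projective spaces. The morphisms $\tau$ are compatible with the traces $g_{*}K_{P_{1}}\to K_{P}$ and $g_{*}K_{Y_{1}}\to K_{Y}$.
\end{Prop}

\begin{proof}
We may assume $P_{1}=\PP^{m}_{P}$. Then $g_{*}K_{P_{1}}=\bigoplus_{k=0}^{m}K_{P}(k)[2k]$, and the trace is the projection to $k=0$. For $k>0$, every morphism $\Psi K_{P}(k)[2k]\to K_{Y}$ vanishes for degree reasons. For $k=0$ we may compare the two maps on symbols. In both theories, the $m$-th power of the hyperplane class is the Mayer--Vietoris boundary of the symbol $\{y_{1},\dots,y_{m}\}$ of the coordinates on the standard torus. The formulas for $\tau$ commute with multiplication by this symbol.
\end{proof}

\subsection{The trace of a regular subscheme}

Let $Z\subset P$ be as in Section \ref{s:prelim}. Absolute purity \cite[Expos\'e XVI]{ILO14} gives $\DD_{P}\Lambda_{Z}=\Lambda(d)_{Z}[2d-1]$. The Gysin map followed by $\tau$ is a morphism $\Psi\Lambda(d)_{Z}[2d-1]\to K_{Y}$.

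\begin{Prop}\label{tauZ}
This morphism factors uniquely through a morphism $\tau_{Z}\colon\sM(d)[2d-1]\to K_{Y}$. The morphism $\tau_{Z}$ is non-zero on every open subset of $Y$ that meets $Z_{0}$.
\end{Prop}

\begin{proof}
The complex $\sS(d)[2d-1]$ is supported on $Z_{0}$ and lies in degrees $\le1-d$. The complex $R\Gamma_{Z_{0}}K_{Y}$ lies in degrees $\ge1-d$. So a factorization is unique, and the obstruction to it is a map of sheaves $H^{d}\sS(d)\to H^{c}_{Z_{0}}(\nu_{n}(\rho))$. By Proposition \ref{inj}, both remaining claims can be checked on a generic test ring $k[[z]]$.

Its lift is $C_{k}[[z]]$, and the Gysin map commutes with this regular base change. The subscheme $Z$ becomes $\Spec\cO_{K'}$, where $K'$ is a finite extension of $K=C_{k}[1/p]$ with the same residue field $k$. It is also closed in $\PP^{c}_{C_{k}}$. We have
\[
H^{c}_{(z)}(k[[z]],\nu_{n}(\rho))\cong H^{c}(\PP^{c}_{k},\nu_{n}(\rho))\cong\nu_{n}(d-1)(k).
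\]
By Proposition \ref{tauproj} for $\PP^{c}_{C_{k}}$, the map from $H^{d}(K',\Lambda(d))$ to this group is corestriction to $K$ followed by the tame symbol of $K$. Tame symbols commute with norms in Milnor $K$-theory, so it is the tame symbol of $K'$. This map kills symbols of units, hence the image of $H^{d}\sS(d)$ by (S4). It is non-zero, since $[k:k^{p}]=p^{d-1}$.
\end{proof}

\subsection{Proof of the duality}

The following is a counterpart, for sheaves on arbitrary regular $Z$, of Sato's duality for semistable families \cite{Sat07}.

\begin{Prop}\label{regdual}
For every $r\in\Z$, the pairing
\[
\sS(r)\otimes\sM(d-r)[2d-1]\to\sM(d)[2d-1]\xrightarrow{\tau_{Z}}K_{Y}
\]
is perfect. The pairing of Theorem \ref{T3} is perfect for $\cF=\Lambda_{Z}$.
\end{Prop}

\begin{proof}
We may assume $n=1$. All objects are of finite type, so it is enough to check one of the two duality morphisms. We write $K=K_{Y}[1-2d]$, so that $\tau_{Z}\colon\sQ(w)\to K$.

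\emph{Step 1: the pairings $\bN(a)\otimes\bN(w-a)[-1]\to L[-d-1]\xrightarrow{\tau_{Z}\beta}K$ are perfect.}
Let $\omega=\mathcal{E}xt^{c}(\cO_{Z_{0}},\Omega^{\rho})$, with its canonical morphism $\gamma\colon\omega[-d-1]\to K$. By (K2), every morphism $L[-d-1]\to K$ equals $\gamma\alpha$ for a unique linear map $\alpha\colon L\to\omega$, and every morphism $L[-d]\to K$ is zero. Write $\tau_{Z}\beta=\gamma\alpha$.

Locally identify $L$ with $\omega$, so that $\alpha\in\cO_{Z_{0}}$. Write $\gamma C'=\gamma v$ with $v\in\cO_{Z_{0}}$. Since $\beta C'=\beta$, we get
\[
\gamma\alpha=\gamma\alpha C'=\gamma C'\alpha^{p}=\gamma v\alpha^{p},
\]
so $\alpha=v\alpha^{p}$. In each local ring, $\alpha$ is therefore zero or a unit. If it were zero near a point of $Z_{0}$, then $\tau_{Z}$ would factor through $L[-d]$ there. It would then vanish, contrary to Proposition \ref{tauZ}. So $\alpha$ is an isomorphism. The claim follows from Proposition \ref{PD}, coherent duality and (K2).

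\emph{Step 2: the pairings $\sQ(i)\otimes\sQ(w-i)\to K$ are perfect.}
Let $\sN_{c}$ and $\sG_{c}$ be the fibers of the maps from $\sN$ and $\sG$ to $\bN\times\sT$. By \eqref{glue} there are triangles
\[
\sN_{c}\to\sQ\to\sG,\qquad\sG_{c}\to\sQ\to\sN.
\]
They are compatible with the pairing. To see this, view the diagram \eqref{glue} as a sheaf of rings on a space with one open point and two closed points, and apply Proposition \ref{supp}. So it suffices to treat $\sN\otimes\sN_{c}$ and $\sG\otimes\sG_{c}$.

We have $\sN_{c}[1]=\sN[1/\theta]/\theta\sN$. Filter this and $\sN$ by powers of $\theta$. The filtrations are finite in each weight, and the graded pairings are those between $\bN(i-kp)$ and $\bN(w-i+kp)[-1]$ for $k\ge0$. By \eqref{bdry}, they are the pairings of Step 1.

We have $\sG_{c}(w-i)[1]=\sT(w-i)/\Fil^{w-i+1}$. Filter this and $\sG(i)$ by $\Fil$. The graded pairings are those between $\bN(a)$ and $\bN(w-a)[-1]$ for $a\ge i$. By \eqref{bdry}, they use the trace $\tau_{Z}\beta\,\pr\,\varphi^{-1}\can=\tau_{Z}\beta C'=\tau_{Z}\beta$, up to sign. So Step 1 applies again.

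\emph{Step 3: conclusion.}
Let $\sM^{*}(r)=R\sHom(\sM(d-r),K)$. The pairing is a map $\sS\to\sM^{*}$ of graded $\sS$-modules. As $\sM=\sS[1/v_{1}]/\sS$, the fiber of $v_{1}$ on $\sM$ is $\sQ$. Hence the reduction of our map modulo $v_{1}$ is an $\sS$-linear map
\[
\sQ(r)\to R\sHom(\sQ(w-r),K),
\]
whose restriction to $\sS$ is given by $\tau_{Z}$. The isomorphism of Step 2 is another such map. Their difference comes from $\Hom(\sQ(d)[1],K)$. This group vanishes by Proposition \ref{inj}, since $\sQ(d)$ is supported on $Z_{0}$ and lies in degrees $\le d$.

So $\sS\to\sM^{*}$ is invertible modulo $v_{1}$. Both sides vanish in negative weights, by (S1) and Proposition \ref{top}. Induction on $r$ proves the first assertion.

For the second, take $r>d$ divisible by $p-1$. Then $\sS(r)=\Psi\Lambda_{Z}$ and $\sM(d-r)=\Psi\Lambda(d)_{Z}$.
\end{proof}

\section{Nearby cycles of constructible sheaves}\label{s:constr}

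\subsection{The duality morphism}

We use Gabber's local uniformization in the following form \cite[Expos\'e VII, Th\'eor\`eme 1.1 and Expos\'e II, Th\'eor\`eme 3.2.1]{ILO14}. Let $Z$ be an integral excellent noetherian scheme. Then there exist:
\begin{itemize}
\item finitely many regular integral affine schemes $Z_{j}$, of finite type, dominant and generically finite over $Z$;
\item an integral scheme $Z''$, proper, surjective and generically finite over $Z$;
\item an open covering $\{V_{j}\}$ of $Z''$, with $Z$-morphisms $V_{j}\to Z_{j}$.
\end{itemize}

\begin{Prop}\label{onedir}
For $n=1$ and $\cF\in D^{b}_{c}(P[1/p],\F_{p})$, the morphism $\Psi\cF\to\DD_{Y}\Psi\DD_{P}\cF$ is invertible.
\end{Prop}

\begin{proof}
Assume that $P$ is affine, put $\delta=\dim P$, and fix an affine $Y'\in Y_{\RP}$. Let $P_{1}$ be a product of projective spaces over $P$. For $\cF$ on $P_{1}[1/p]$, let $\Theta(\cF)$ be the fiber of $\Psi\cF\to\DD_{Y_{1}}\Psi\DD_{P_{1}}\cF$, restricted to the small \'etale site of $Y_{1}\times_{Y}Y'$.

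The functor $\Theta$ is triangulated and local on $P_{1}$. It commutes with pushforward along projections between such products, by Verdier duality and Propositions \ref{psi}, \ref{ind}, \ref{proj} and \ref{tauproj}. Call a constructible sheaf \emph{small} if the closure of its support in $P_{1}$ has dimension at most $\delta$. It suffices to show that $\Theta$ kills all small sheaves on all $P_{1}$.

We first show that these $\Theta(\cF)$ are uniformly bounded below. On $\PP^{\delta}_{P}$, this follows from Proposition \ref{psi}(2) and the finite amplitude of Verdier duality \cite[Expos\'e XVII]{ILO14}. In general, let $Z$ be the closure of the support. Choose $\delta+1$ sections of a power of an ample line bundle that have no common zero on a given fiber of $Z\to P$. After shrinking $P$, they define a finite map $h\colon Z\to\PP^{\delta}_{P}$. Transport $\cF$ to the graph of $h$ in $P_{1}\times_{P}\PP^{\delta}_{P}$. Both projections are finite on the graph, and finite pushforward is exact and conservative on small \'etale sites. So $\Theta(\cF)$ and $\Theta(h_{*}\cF)$ have the same lower bound.

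Suppose now that $q$ is the least integer for which $H^{q}\Theta$ is non-zero on some small sheaf. Then $H^{q}\Theta$ is left exact on small sheaves and commutes with underived pushforward along projections. A small sheaf embeds in a finite sum of sheaves $h_{*}\F_{p}$, where $h\colon Z\to P_{1}$ is finite and $Z$ is integral, flat over $\Z_{(p)}$ and of dimension at most $\delta$. Embedding $Z$ in a larger product, we may assume that $Z\subset P_{1}$ and $H^{q}\Theta(\F_{p,Z})\neq0$.

Apply local uniformization to $Z$. Embed $Z_{j}$ over $P_{1}$ in $P_{1}\times\PP^{m_{j}}$, with closure $\overline{Z}_{j}$. Let $Z'$ be the closure of the image of the generic point of $Z''$ in $P_{1}\times\prod_{j}\PP^{m_{j}}$, and let $g$ be the projection to $P_{1}$. Then $Z'\to Z$ is surjective and generically finite, so $\dim Z'\le\delta$. By the valuative criterion for $Z''\to Z$, the preimages of the $Z_{j}$ cover $Z'$.

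The cone of $\F_{p,Z}\to g_{*}\F_{p,Z'}$ is in degrees $\ge0$ and has small cohomology sheaves. So the map
\[
H^{q}\Theta(\F_{p,Z})\to R^{0}g_{*}H^{q}\Theta(\F_{p,Z'})
\]
is injective. For each $j$, it factors through the pushforward of $H^{q}\Theta(\F_{p,\overline{Z}_{j}})$. By Proposition \ref{regdual}, that sheaf vanishes away from $\overline{Z}_{j}\setminus Z_{j}$. Hence every section in the image vanishes over the preimage of each $Z_{j}$, and is therefore zero. This is a contradiction.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{T3}]
The formulas for $\tau$ are compatible with varying $n$. So we may assume that $n=1$, and that $Y$ is affine with a $p$-basis. Apply Proposition \ref{onedir} to $\cF$ and to $\DD_{P}\cF$, and use biduality \cite[Expos\'e XVII]{ILO14}. This shows that the pairing is perfect. Both factors are bounded below and lie in $\cD(Y)$ by Proposition \ref{ind}. So they are of finite type by Proposition \ref{crit}.
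\end{proof}

\section{Complete local rings}\label{s:local}

\subsection{Setup}

Choose a Cohen ring $C_{F}$ and a surjection $C_{F}[[z_{1},\dots,z_{m}]]\to A$. Put $P=\Spec C_{F}[[z]]$, an ambient scheme of rank $e+m$. For $R$ relatively perfect over $F$, let $C_{R}$ be its lift over $C_{F}$, and put $P_{R}=\Spec C_{R}[[z]]$. Let $J$ be the preimage of $I$, and let $j\colon P^{\circ}=P\setminus V(J)\to P$ be the inclusion. Then $U$ is closed in $P^{\circ}$. A superscript $\circ$ denotes the preimage of $P^{\circ}$.

The completion of a flat module over a noetherian ring is flat, and it commutes with tensoring by finite modules \cite[Tags 0AGW and 0912]{Sta}. Thus $A_{R}=A\otimes_{C_{F}[[z]]}C_{R}[[z]]$. Also, the $J$-adic completion $\hat T$ of an affine $T\in P_{\RP}$ lies in $P_{\RP}$. For $\cG$ on $P^{\circ}_{\RP}$, put
\begin{gather*}
(\jc\cG)(T)=\fib\bigl(\cG(T^{\circ})\to\cG(\hat T^{\circ})\bigr),\\
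\Gamma(\cG)(R)=\cG(P_{R}^{\circ}),\qquad\Gamma_{c}(\cG)(R)=R\Gamma(P_{R}\setminus V(\mm),\jc\cG).
\end{gather*}
The presheaf $\jc\cG$ will be a sheaf in all the cases we use. There is an evident cup product $\Gamma(\cG)\otimes\Gamma_{c}(\cG')\to\Gamma_{c}(\cG\otimes\cG')$. For $\cG(T)=R\Gamma(U\times_{P}T,G)$, we recover the functors of Section \ref{s:not}.

Say that $\cG$ on $P_{\RP}$ \emph{glues} if $R\Gamma_{J}(T,\cG)\cong R\Gamma_{J}(\hat T,\cG)$ for all affine $T$. In that case
\[
(\jc j^{*}\cG)(T)=\fib\bigl(\cG(T)\to\cG(\hat T)\bigr).
\]
So there is a natural map $\jc j^{*}\cG\to\cG$, which is invertible if $\cG$ vanishes on all $\hat T$.

The sheaf $i_{*}\Ga$ glues, by flatness. Hence so do $i_{*}G$ and $i_{*}\DD_{Y}G$ for $G\in\cD(Y)$. For constructible $\cF$, the complex $u_{!}\cF$ glues by (FG), and so does $u_{*}\cF$ by Propositions \ref{psi} and \ref{ind}. Therefore the complex
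\[
\cK=\fib\bigl(u_{*}K_{P}\to i_{*}\Psi K_{P}\overset{\tau}{\to}i_{*}K_{Y}\bigr)
\]
glues. Since $u_{*}K_{P}$ has no cohomology with support in $V(\mm)$, we obtain a trace morphism
\begin{equation}\label{trace}
\Gamma_{c}(j^{*}\cK)\to R\Gamma_{\mm}(P_{R},\cK)[1]=\pi_{!}K_{Y}\cong K_{F}.
\end{equation}

\subsection{The generic fiber}

The ring $C_{R}[[z]]$ is in general neither noetherian nor ind-smooth over $C_{F}[[z]]$, so the following base change needs a proof.

\begin{Prop}\label{bc}
For $\cF\in D^{b}_{c}(P^{\circ}[1/p],\Lambda)$, the formation of $j_{*}\cF$ commutes with base change to $P_{R}[1/p]$.
\end{Prop}

\begin{proof}
By Proposition \ref{ind} and resolution in characteristic zero \cite{Hir64}, the category is generated by the pushforwards of $\F_{p}$ from schemes $Z^{\circ}$ of the following kind: $Z$ is regular and projective over $P[1/p]$, and $Z\setminus Z^{\circ}$ is a strict normal crossing divisor. By proper base change and induction on the number of components, it suffices to prove purity for $(Z_{R},D_{R})$ whenever $D=V(t)$ is a regular divisor in such a scheme $Z$.

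The closed points of $Z$ have residue fields finite over $C_{F}[1/p]$. Embed $Z$ locally in an affine space over $P[1/p]$ with coordinates $y_{l}$. By the Jacobian criterion, near a point of $D$ some linear combination $\partial$ of the $\partial/\partial z_{k}$ and $\partial/\partial y_{l}$ induces a derivation of $\cO_{Z}$ with $\partial t=1$. It extends to $Z_{R}$, and to any affine \'etale $Z_{R}$-scheme $\Spec B$. Taylor expansion gives $B^{\wedge}_{t}\cong(B/t)[[t]]$. By (FG), the cohomology of $B$ with support in $V(t)$ is that of $(B/t)[t]$. This is $R\Gamma(B/t,\F_{p}(-1))[-2]$, generated by the class of $t$.
\end{proof}

\begin{Prop}\label{generic}
Let $\cF\in D^{b}_{c}(P^{\circ}[1/p],\Lambda)$ and $\cF'=\DD_{P}\cF$. Then $\Gamma(u_{*}\cF)\in\gen{\Ga^{\N}}$ and $\Gamma_{c}(u_{!}\cF')\in\gen{\Ga^{\oplus\N}}$. The pairing between them defined by $u_{!}K_{P}\to\cK$ and \eqref{trace} is perfect.
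\end{Prop}

\begin{proof}
Proposition \ref{bc} gives $\Gamma(u_{*}\cF)=\pi_{*}\Psi j_{*}\cF$. The complex $u_{!}j_{!}\cF'$ glues, and it vanishes on all $\hat T$ by (FG). So it equals $\jc u_{!}\cF'$, and it has no sections over $P_{R}$. With Proposition \ref{psi}(1), we get
\[
\Gamma_{c}(u_{!}\cF')=R\Gamma_{\mm}(P_{R},u_{!}j_{!}\cF')[1]=\pi_{!}\Psi j_{!}\cF'.
\]
The triangle of Proposition \ref{psi}(1) is compatible with products, so the pairing is the one induced by $\tau$. Since $j_{!}\cF'=\DD_{P}j_{*}\cF$, Theorem \ref{T3} and Proposition \ref{loc} apply.
\end{proof}

\subsection{The special fiber}

\begin{Prop}\label{special}
Let $H$ lie in the thick subcategory of $D(Y^{\circ}_{\RP},\Lambda)$ generated by coherent sheaves, and put $H'=\DD_{Y^{\circ}}H[-1]$. Then $i_{*}K_{Y}[-1]\to\cK$ and \eqref{trace} induce an isomorphism $\Gamma_{c}(i_{*}H')\cong\DD_{F}\Gamma(i_{*}H)$. If the coherent sheaves can be chosen with supports closed in $Y\setminus\{\mm\}$, then $\Gamma(i_{*}H)\in\gen{\Ga^{\N},\Ga^{\oplus\N}}$.
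\end{Prop}

\begin{proof}
Since $Y^{\circ}$ is regular and quasi-affine, $H\in\gen{\Ga}$. So $G=j_{*}H$ lies in the thick subcategory generated by the sheaves $\Ga[1/f]$ with $f\in J$. In particular, $G\in\cD(Y)$.

By (K2), $\DD_{Y}(\Ga[1/f])$ is a shift of the derived limit of $\Omega^{\rho}$ along multiplication by $f$. This vanishes on $J$-adically complete algebras. Hence $\jc i_{*}H'=i_{*}\DD_{Y}G[-1]$, compatibly with the pairings, and $\pi_{*}\DD_{Y}G=0$. It follows that $\Gamma_{c}(i_{*}H')=\pi_{!}\DD_{Y}G$. As $\Gamma(i_{*}H)=\pi_{*}G$, the first claim is Proposition \ref{loc}.

A coherent sheaf as in the second claim extends by zero to $Y\setminus\{\mm\}$, and then to a coherent sheaf $M$ on $Y$. Its image under $\Gamma\circ i_{*}$ is $\cone(\pi_{!}M\to\pi_{*}M)$.
\end{proof}

\subsection{Main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $K_{U}$ be the exceptional pullback of $K_{P}$ to $U$. If $U$ is connected and regular, it is $\Lambda(d)[2d-1]$ by absolute purity, since $U$ has codimension $e+m+1-d$ in $P^{\circ}$. Push $\cF$ forward to $P^{\circ}[1/p]$ and apply Proposition \ref{generic}.
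\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\cG$ and $\cG'$ be the pushforwards of $\Lambda(r)$ and $\Lambda(r')[2d-1]$ from $U$ to $P^{\circ}_{\RP}$. We construct a pairing $\cG\otimes\cG'\to j^{*}\cK$ and triangles
\begin{equation}\label{tri}
i_{*}H\to\cG\to u_{*}\cF,\qquad u_{!}\cF'\to\cG'\to i_{*}H',
\end{equation}
such that the induced pairings identify $\cF'$ with $\DD_{P}\cF$ and $H'$ with $\DD_{Y^{\circ}}H[-1]$. Being connected and regular, $U$ is either flat over $\Z_{(p)}$ or of characteristic $p$.

In the first case, apply Section \ref{s:reg} to $U\subset P^{\circ}$. By (S1) and Proposition \ref{psi}(1), we have \eqref{tri} with
\[
\cF=\Lambda(r)_{U},\quad \cF'=\Lambda(r')_{U}[2d-1],\quad H=\sM(r)[-1],\quad H'=\sS(r')[2d-1].
\]
Proposition \ref{tauZ} gives a commutative square
\[
\begin{CD}
u_{*}\Lambda(d)_{U}[2d-1] @>>> i_{*}\sM(d)[2d-1]\\
@VVV @VV{\tau_{U}}V\\
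u_{*}K_{P} @>>> i_{*}K_{Y}.
\end{CD}
\]
On horizontal fibers, it gives a morphism from the pushforward of $\Lambda(d)[2d-1]$ to $j^{*}\cK$, and hence our pairing. The induced pairings are perfect by absolute purity and Proposition \ref{regdual}.

In the second case, take $\cF=\cF'=0$. The Gysin morphism of Proposition \ref{charp} maps $\Lambda(d)[2d-1]=\nu_{n}(d)[d-1]$ to $K_{Y}[-1]$, hence to $\cK$. The same proposition gives the duality between $H$ and $H'$.

In both cases, $H$ is built from coherent sheaves supported on $U\cap V(p)$, by Proposition \ref{top} or (K1). Define the trace of the theorem by composing with \eqref{trace}. By Proposition \ref{supp}, cup product gives a morphism of triangles
\[
\begin{CD}
\Gamma_{c}(u_{!}\cF') @>>> \Gamma_{c}(\cG') @>>> \Gamma_{c}(i_{*}H')\\
@VVV @VVV @VVV\\
\DD_{F}\Gamma(u_{*}\cF) @>>> \DD_{F}\Gamma(\cG) @>>> \DD_{F}\Gamma(i_{*}H).
\end{CD}
\]
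By Propositions \ref{generic} and \ref{special} and their proofs, the outer terms are sheaves on $F_{\RP}$ and the outer vertical arrows are invertible. This proves (1).

Under \eqref{star}, the same two propositions show that $\Gamma(\cG)\in\gen{\Ga^{\N},\Ga^{\oplus\N}}$. By (K2) and Proposition \ref{BD}, this category is stable under $\DD_{F}$ and consists of reflexive objects. This proves (2).
\end{proof}

\subsection{Complements}\label{s:comp}

Assume \eqref{star}. Theorem \ref{T1} with $r=0$ identifies the morphisms $\RG_{c}(U,\Lambda(d))[2d-1]\to K_{F}$ with $H^{0}(U,\Lambda)=\Lambda$. So a trace giving a perfect pairing is unique up to $\Lambda^{\times}$.

Assume in addition that $F$ is perfect, and restrict to ind-rational algebras. The generators $\Ga^{\N}$ and $\Ga^{\oplus\N}$ remain acyclic for the pro-\'etale topology and have the same duals there \cite[Section 3.1]{Suz24}. Hence our objects define bounded complexes of ind-pro-algebraic unipotent groups, in Serre duality. By construction, their sections over $F$ and $\overline{F}$ are the cohomology of $U$ and $U_{\overline{F}}$. For normal two-dimensional $A$ of mixed characteristic, these are the assertions of \cite[Theorems 1.3.1 and 1.3.2]{Suz24}, with the trace normalized up to a unit.

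Finally we show that the perfectness in Theorem \ref{T1}(2) cannot be proved in ZFC without \eqref{star}. The obstruction is the derived limit of Marde\v{s}i\'c and Prasolov \cite{MP88}. Bergfalk and Lambie-Hanson \cite{BLH24} found the same obstruction for condensed abelian groups.

\begin{Prop}
Assume the continuum hypothesis. Let $A=\F_{p}[[x,y]]$, $U=\Spec A[1/x]$, $n=1$ and $r=0$. Then the pairing of Theorem \ref{T1} is not perfect.
\end{Prop}

\begin{proof}
The complex $\RG(U,\F_{p})(R)$ is the fiber of $\Fr-1$ on $R[[x,y]][1/x]$. The polar part $x^{-1}R[[y]][x^{-1}]$ is a Frobenius-stable direct summand. On it, $\Fr-1$ is injective, and its cokernel is represented by the series in the monomials that are not $p$-th powers. So $G[-1]$ is a direct summand of $\RG(U,\F_{p})$, where $G=\bigoplus_{\N}\Ga^{\N}$. If the pairing were perfect, $G$ would be reflexive.

For $f\colon\N\to\N$, let $S_{f}=\{(k,l)\mid l\le f(k)\}$. Then $\DD_{F}G=\prod_{\N}\Ga^{\oplus\N}[-1]=\varinjlim_{f}\Ga^{S_{f}}[-1]$. Hence
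\[
(\DD_{F}\DD_{F}G)(\F_{p})=R\varprojlim_{f}\F_{p}^{\oplus S_{f}}.
\]
Since $G(\F_{p})$ is in degree $0$, it suffices to show that this complex has non-zero $H^{1}$. For that, it is enough that
\[
\F_{p}^{\N\times\N}\to\varprojlim_{f}\bigl(\F_{p}^{S_{f}}/\F_{p}^{\oplus S_{f}}\bigr)
\]
is not surjective. By the continuum hypothesis, the limit on the right can be taken along a sequence $(f_{\alpha})_{\alpha<\omega_{1}}$ that is strictly increasing and cofinal for eventual domination. Each successor step is surjective with non-zero kernel. At a countable limit ordinal, every compatible family lifts, by patching along a cofinal sequence. So the limit has $2^{\aleph_{1}}$ elements, whereas the source has $2^{\aleph_{0}}=\aleph_{1}$.
\end{proof}

\begin{thebibliography}{AMMN22}

\bibitem[AMMN22]{AMMN22} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

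\bibitem[Bha22]{Bha22} B. Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton, 2022.

\bibitem[BK86]{BK86} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem[BL22]{BL22} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BLH24]{BLH24} J. Bergfalk and C. Lambie-Hanson, \emph{Infinitary combinatorics in condensed math and strong homology}, preprint, 2024.

\bibitem[BM21]{BM21} B. Bhatt and A. Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).

\bibitem[BM23]{BM23} B. Bhatt and A. Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi 11 (2023).

\bibitem[BMS19]{BMS19} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Bre81]{Bre81} L. Breen, \emph{Extensions du groupe additif sur le site parfait}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

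\bibitem[BS20]{BS20} A. Bertapelle and T. Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084.

\bibitem[BS22]{BS22} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[Del66]{Del66} P. Deligne, appendix to R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Gab94]{Gab94} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).

\bibitem[Gal25]{Gal25} A. Galet, \emph{Arithmetic duality for finite Galois modules over two-dimensional local fields of mixed characteristic}, arXiv:2512.00886.

\bibitem[Gro85]{Gro85} M. Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France 21 (1985).

\bibitem[Hir64]{Hir64} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).

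\bibitem[ILO14]{ILO14} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem[JSZ18]{JSZ18} U. Jannsen, S. Saito and Y. Zhao, \emph{Duality for relative logarithmic de Rham--Witt sheaves and wildly ramified class field theory over finite fields}, Compos. Math. 154 (2018).

\bibitem[Kat86]{Kat86} K. Kato, \emph{Duality theories for the $p$-primary \'etale cohomology I}, in: Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986.

\bibitem[KM26]{KM26} A. Krishna and S. Majumder, \emph{Duality for Hodge--Witt sheaves with modulus}, arXiv:2611.40036.

\bibitem[KS19]{KS19} K. Kato and T. Suzuki, \emph{Duality theories for $p$-primary \'etale cohomology III}, J. Math. Sci. Univ. Tokyo 26 (2019).

\bibitem[LW22]{LW22} R. Liu and G. Wang, \emph{Topological cyclic homology of local fields}, Invent. Math. 230 (2022).

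\bibitem[Ma14]{Ma14} L. Ma, \emph{The category of $F$-modules has finite global dimension}, J. Algebra 402 (2014).

\bibitem[MP88]{MP88} S. Marde\v{s}i\'c and A. V. Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. 307 (1988).

\bibitem[Sai86]{Sai86} S. Saito, \emph{Arithmetic on two dimensional local rings}, Invent. Math. 85 (1986).

\bibitem[Sat07]{Sat07} K. Sato, \emph{$p$-adic \'etale Tate twists and arithmetic duality}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\bibitem[Sch19]{Sch19} P. Scholze, \emph{Lectures on condensed mathematics}, Bonn, 2019.

\bibitem[Shi07]{Shi07} A. Shiho, \emph{On logarithmic Hodge--Witt cohomology of regular schemes}, J. Math. Sci. Univ. Tokyo 14 (2007).

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Suz22]{SuzCFT} T. Suzuki, \emph{Class field theory, Hasse principles and Picard--Brauer duality for two-dimensional local rings}, arXiv:2210.01396.

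\bibitem[Suz24]{Suz24} T. Suzuki, \emph{Arithmetic duality for two-dimensional local rings with perfect residue field}, arXiv:2112.06491.

\end{thebibliography}

\end{document}
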